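\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{redrule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\sffamily #1}\ }
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} $k$\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}}\medskip}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\hG}{\widehat G}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ssm}{$d$-\textsc{Skew-Symmetric Multicut}}
\newcommand{\plc}{$(s,d)$-\textsc{Partial Label Cover}}
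\newcommand{\ulc}{\textsc{Unique Label Cover}}

\title{\bf Kernels for Unique Label Cover and Skew-Symmetric Multicuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramanujan and Saurabh introduced \ssm{} as a common generalization of several cut problems, and asked for its kernelization complexity. Matroid-based kernels meet two obstacles here. Labels may be permuted along unboundedly many cycles, and two nested cuts may share their arcs. We develop a technique for each obstacle and obtain the following randomized kernels, where $k$ is the solution size.
\begin{itemize}
\item \ulc{} has a polynomial kernel over every fixed alphabet, for both edge and vertex deletion. This was open already for three labels.
\item \textsc{Skew Multicut} with two terminal pairs has a kernel of size $k^{\Oh(\log k)}$.
\item For every fixed $d$, \ssm{} has a polynomial kernel on symmetric digraphs. It has a kernel of size $(k+\ell)^{\Oh(d\log k)}$ on digraphs that split into two conjugate halves with $\ell$ crossing pairs of arcs.
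\end{itemize}
Kim, Kratsch, Pilipczuk and Wahlstr\"om named the first two problems as the barriers to classifying kernels for constraint deletion on three-element domains. We do not settle the question of Ramanujan and Saurabh for arbitrary skew-symmetric graphs.
\end{abstract}

\section{Introduction}

A digraph $D=(V,A)$ is \emph{skew-symmetric} if it comes with a fixed-point-free involution $\sigma$ on $V$ and on $A$ that sends each arc $(u,v)$ to an arc $(\sigma(v),\sigma(u))$. Implication graphs of 2-CNF formulas are the standard example. Ramanujan and Saurabh~\cite{RS} solved the following problem in linear time for fixed $d$ and $k$. From this they derived linear time algorithms for \textsc{Odd Cycle Transversal}, \textsc{Almost 2-SAT} and the detection of $q$-Horn deletion backdoors.

\defproblem{\ssm}{A skew-symmetric graph $(D,\sigma)$, a family $\T$ of vertex sets of size at most $d$ (the \emph{requests}), an integer $k$.}{Can we delete at most $k$ pairs $\{a,\sigma(a)\}$ of arcs so that every request has a vertex $v$ that is not strongly connected to $\sigma(v)$?}

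They closed their paper by asking whether the polynomial kernel for \textsc{Almost 2-SAT} of Kratsch and Wahlstr\"om~\cite{KW} extends to this problem. The difficulty is that a solution may leave a variable undecided, so the problem is really about three values. Kernels for such problems are poorly understood. Kim et al.~\cite{KKPW} point to two open cases on a three-element domain: \ulc{} with three labels, and \textsc{Skew Multicut} with two terminal pairs. This paper gives kernels for both.

Our first result concerns the following problem. In a \emph{labelled graph} over an alphabet $\Sigma$, each vertex $v$ has a list $L(v)\subseteq\Sigma$, and each edge $e=uv$ has mutually inverse permutations $\pi_{e,u},\pi_{e,v}$ of $\Sigma$. A labelling $\psi$ is \emph{consistent} if $\psi(v)\in L(v)$ for all $v$ and $\pi_{e,u}(\psi(u))=\psi(v)$ for all edges $e=uv$.

\defproblem{\plc}{A labelled graph $G$ with $|\Sigma|=s$, a set $U\subseteq V(G)$ of \emph{deletable} vertices, a family $\T$ of subsets of $V(G)\setminus U$ of size at most $d$ (the \emph{requests}), an integer $k$.}{Is there a set $Z\subseteq U$ with $|Z|\le k$ such that every request meets a component of $G-Z$ that has a consistent labelling?}

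\begin{theorem}\label{thm:plc}
For all fixed $s$ and $d$, \plc{} has a randomized kernel of size $k^{\Oh(ds^2)}$.
\end{theorem}

Our second result concerns directed graphs. A \emph{$3$-labelling} of a digraph is a map $\lambda$ from its vertices to $\{0,1,2\}$. It \emph{violates} an arc $(u,v)$ if $\lambda(u)>\lambda(v)$, and its \emph{cost} is the number of violated arcs.

\begin{theorem}\label{thm:cover}
There is a randomized polynomial time algorithm that, given a digraph $G$, a nonempty set $T\subseteq V(G)$ and an integer $k\ge2$, computes a set $M$ of $(k|T|)^{\Oh(\log k)}$ arcs such that the following holds with high probability. Whenever a map $T\to\{0,1,2\}$ extends to a $3$-labelling of cost at most $k$, some extension of minimum cost violates only arcs of $M$.
\end{theorem}

\myparagraph{Overview of our algorithms.}
Both proofs use linear \emph{membership tests}. Each vertex receives a vector of small dimension, and each set $X$ with a small boundary determines a subspace. The vector of a vertex lies in this subspace only if $X$ can absorb that vertex without increasing its boundary. Kratsch and Wahlstr\"om~\cite{KW} handle \textsc{Multiway Cut} with a fixed number of terminals by running one such test for each terminal.

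For Theorem~\ref{thm:plc} there is no small terminal set to start from. A component needs only one consistent labelling, and its other labels may be inconsistent in unboundedly many places. We therefore use an \emph{unbounded} set of terminals, obtained by rounding a multicut LP in the graph of vertex--label pairs. An exchange argument shows that an optimal LP solution puts weight $\Oh(k)$ on the labels used by any solution. Hence a solution uses few terminals, and this suffices for a test of small dimension.

For Theorem~\ref{thm:cover} the labels $0$ and $2$ have membership tests, but we have none for the label $1$. We replace the missing test by path lengths. A path from the region labelled $2$ to an arc in the region labelled $1$ crosses the solution first, so a shortest linkage prefers solution arcs. We mark the ends of shortest linkages by computing a basis over a valued field. Each round finds a third of the solution arcs that are still unmarked, and multiplies the number of marked arcs by a polynomial in $k|T|$.

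\myparagraph{Applications.}
In \textsc{Edge} (respectively \textsc{Node}) \ulc{} we must delete at most $k$ edges (vertices) from a labelled graph so that the rest has a consistent labelling. Chitnis et al.~\cite{CCHPP} showed that both problems are fixed-parameter tractable in $k+|\Sigma|$, and Iwata, Wahlstr\"om and Yoshida~\cite{IWY} gave single-exponential algorithms for fixed $\Sigma$. A special case is \textsc{Min-2-Lin}$(\mathbb F)$, where we delete at most $k$ equations from a system of two-variable linear equations over a finite field $\mathbb F$ to make it solvable.

\begin{theorem}\label{thm:ulc}
\textsc{Edge} and \textsc{Node} \ulc{} over any fixed alphabet, and \textsc{Min-2-Lin} over any fixed finite field, have randomized polynomial kernels.
\end{theorem}

\textsc{Skew Multicut} is the problem behind the algorithm of Chen et al.~\cite{CLLOR} for \textsc{Directed Feedback Vertex Set}. With two terminal pairs, it asks for at most $k$ arcs that meet all $s_i$--$t_j$ paths with $1\le j\le i\le2$.

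\begin{theorem}\label{thm:skew}
\textsc{Skew Multicut} with two terminal pairs has a randomized kernel of size $k^{\Oh(\log k)}$.
\end{theorem}

We now return to skew-symmetric graphs. Call $D$ \emph{symmetric} if it has equally many arcs $(u,v)$ and $(v,u)$ for all $u,v$. A \emph{half} of $D$ is a set $V_1$ that contains exactly one of $v,\sigma(v)$ for each $v$. A pair $\{a,\sigma(a)\}$ is \emph{crossing} if $a$ has exactly one end in $V_1$ and is not of the form $(v,\sigma(v))$.

\begin{theorem}\label{thm:ssm}
Fix $d$. Then \ssm{} has
\begin{enumerate}
\item a randomized polynomial kernel on symmetric graphs, and
\item a randomized kernel of size $(k+\ell)^{\Oh(d\log k)}$ when a half with $\ell$ crossing pairs is given.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:ssm} is only a partial answer to the question of~\cite{RS}. It does not cover all skew-symmetric graphs, and its second bound is not polynomial.

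\myparagraph{Related results on kernels for cut problems.}
The tools of~\cite{KW} also give a polynomial kernel for \textsc{Group Feedback Vertex Set} over a fixed group. There, \emph{every} label at a vertex must extend to its component, which is what makes a small terminal set available. Koana and Kumabe~\cite{KK} recently derandomized these kernels. Quasi-polynomial kernels for undirected \textsc{Multiway Cut} are due to Wahlstr\"om~\cite{W} for edges, and to Eiben, Sharma and Wahlstr\"om~\cite{ESW} for vertices.

Directed problems have mostly seen lower bounds. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no polynomial kernel for \textsc{Directed Multiway Cut} with two terminals~\cite{CKPPW}. Two recent preprints show the same for \textsc{Directed Feedback Vertex Set}~\cite{D1,D2}.

Several of our ingredients come from other settings. Our exchanges are expansion moves in the sense of Boykov, Veksler and Zabih~\cite{BVZ}. The rounding is that of C\u{a}linescu, Karloff and Rabani~\cite{CKR}. Dabrowski et al.~\cite{DJOOW} use random cleaning sets in parameterized algorithms for modular equations. Reading lengths off the orders of determinants is the basic example of a valuated matroid~\cite{DW}.

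\myparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tests} develops the membership tests. Sections~\ref{sec:plc} and~\ref{sec:cover} prove Theorems~\ref{thm:plc} and~\ref{thm:cover}. The applications are derived in Section~\ref{sec:apps}.

\section{Preliminaries}\label{sec:prelim}

\myparagraph{Kernels.}
A \emph{randomized kernel of size $g(k)$} is a polynomial time algorithm that outputs an instance of the same problem, of size at most $g(k)$, which is equivalent to the input with probability at least $2/3$. We assume throughout that $k\ge2$ and that $k$ is at most the input size, since the other cases can be solved directly.

\myparagraph{Graphs.}
Parallel edges and arcs are allowed, and labelled graphs have no loops. We write $\delta^+(X)$ and $\delta^-(X)$ for the sets of arcs leaving and entering $X$. In an undirected graph, $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$.

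\myparagraph{Skew-symmetric graphs.}
Call a $3$-labelling $\beta$ of $D$ \emph{skew} if $\beta(\sigma(v))=2-\beta(v)$ for all $v$. A skew labelling violates $a$ if and only if it violates $\sigma(a)$. The next lemma is the usual argument for 2-SAT~\cite{APT}.

\begin{lemma}\label{lem:three}
An instance of \ssm{} is a \textsc{Yes} instance if and only if some skew labelling violates at most $k$ pairs of arcs and gives a label other than $1$ to some vertex of each request.
\end{lemma}
\begin{proof}
Given $\beta$, delete the violated pairs. Then $\beta$ is constant on strong components, so a vertex $v$ that is strongly connected to $\sigma(v)$ has $\beta(v)=1$.

Conversely, delete a solution, and let $t(v)$ be the position of the strong component of $v$ in a topological order. The quantity $t(v)-t(\sigma(v))$ does not decrease along the remaining arcs. Let $\beta(v)$ be $0$, $1$ or $2$ according as this quantity is negative, zero or positive.
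\end{proof}

\myparagraph{Linear algebra.}
We work over a finite field $\K$ of exponential size, so its elements have polynomially many bits. For a nonzero rational function $f\in\K(\tau)$, let $\ord f$ be its order of vanishing at $\tau=0$, and let $\ord 0=\infty$. The next two constructions fail with a probability that can be made exponentially small in the input size by enlarging $\K$. We use them polynomially often and assume that they always succeed.

\begin{proposition}[representation of truncated gammoids; see \cite{Marx,KW}]\label{prop:gammoid}
Given a digraph $H$, a set $S$ of its nodes and an integer $m$, we can compute in randomized polynomial time a vector in $\K^m$ for each node, such that the following holds. For every set $R$ of at most $m$ nodes, the rank of its vectors equals the maximum number of node-disjoint paths from $R$ to $S$.
\end{proposition}

\begin{lemma}\label{lem:order}
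Given a loopless digraph $H$, we can compute in randomized polynomial time a matrix $\Phi$ over $\K(\tau)$, indexed by the nodes, such that the following holds. For disjoint node sets $S,B$ of equal size, $\ord\det\Phi[S,B]$ is the minimum total length of $|S|$ node-disjoint paths from $S$ to $B$. It is $\infty$ if there are no such paths.
\end{lemma}
\begin{proof}
Let $\Xi_{ab}=\xi_{ab}\tau$ if $(a,b)$ is an arc, where the $\xi_{ab}$ are indeterminates, and let $\Xi_{ab}=0$ otherwise. Put $\Phi=(I-\Xi)^{-1}$. The determinant of $I-\Xi$ has order $0$. By Jacobi's identity, $\det\Phi[S,B]\cdot\det(I-\Xi)$ is, up to sign, the minor of $I-\Xi$ obtained by removing the rows $B$ and the columns $S$.

The terms of this minor correspond to node-disjoint systems of $|S|$ paths from $S$ to $B$ together with some cycles. Distinct systems give distinct monomials, and the exponent of $\tau$ is the number of arcs used. So the lowest coefficient belongs to the shortest linkages, and it is a nonzero polynomial in $\xi$ of degree at most $|V(H)|$. Substitute random elements of $\K$ for $\xi$, and apply the Schwartz--Zippel lemma to each of the at most $4^{|V(H)|}$ minors.
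\end{proof}

\section{Membership tests}\label{sec:tests}

The two lemmas of this section restate tools of Kratsch and Wahlstr\"om~\cite{KW} in the form we need. The dimension in the first one depends on the number of terminals \emph{inside} $X$, and not on the total number of terminals.

\begin{lemma}\label{lem:test}
Let $G$ be a digraph, let $F\subseteq V(G)$, let $\kappa,q\ge0$ be integers, and put $m=(\kappa+1)(q+1)$. We can compute vectors $y_v\in\K^m$, $v\in V(G)$, in randomized polynomial time with the following property. For every set $X$ with $|\delta^+(X)|\le\kappa$ and $|X\cap F|\le q$ there is a subspace $L_X$ such that
\begin{enumerate}
\item $y_v\in L_X$ for all $v\in X$, and
\item if $y_v\in L_X$, then some $X'\supseteq X\cup\{v\}$ has $X'\cap F=X\cap F$ and $|\delta^+(X')|\le|\delta^+(X)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a digraph $H$ with one node for each arc of $G$, one node for each vertex of $G$, and $\kappa+1$ \emph{sinks} for each $f\in F$. For each vertex $v$, draw arcs from the node of $v$ and from the nodes of arcs entering $v$ to the nodes of arcs leaving $v$ and to the sinks of $v$, if any. Apply Proposition~\ref{prop:gammoid} with $S$ the set of sinks, and let $y_v$ be the vector of the node of $v$.

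Let $R$ consist of the nodes of $\delta^+(X)$ and the sinks of $X\cap F$, and let $L_X$ be the span of its vectors. Note that $|R|\le m-1$. If $v\in X$, then every path from $v$ to a sink meets $R$. So every separator between $R$ and the sinks also separates $v$ from the sinks, and the first property follows from Menger's theorem.

Suppose that $y_v\in L_X$. Then some set $C$ of $\dim L_X$ nodes separates $R\cup\{v\}$ from the sinks. The node $v$ has no entering arcs, so $v\notin C$, as otherwise $C\setminus\{v\}$ would be too small a separator for $R$. The set $C$ contains every sink in $R$, and hence it has at most $|\delta^+(X)|\le\kappa$ other nodes.

Obtain $X'$ by adding to $X$ all vertices that can be reached in $G-C$ from $v$ or from the head of an arc of $\delta^+(X)\setminus C$. Every arc leaving $X'$ is in $C$, so $|\delta^+(X')|\le|\delta^+(X)|$. Every $f\in F\setminus X$ has a sink outside $C$, so $f\notin X'$.
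\end{proof}

The second lemma is the tensor argument of Lov\'asz~\cite{Lov}.

\begin{lemma}\label{lem:select}
Fix $t$, and let each item $i$ of a finite set carry vectors $y_i^1,\dots,y_i^t\in\K^m$. Given $r$, we can select in polynomial time at most $rm^t$ items with the following property. Let $L_1,\dots,L_t$ be any subspaces, and say that $i$ \emph{passes} if $y_i^j\notin L_j$ for all $j$. If at most $r$ items pass, then all of them are selected.
\end{lemma}
\begin{proof}
Let $w_i=y_i^1\otimes\dots\otimes y_i^t$. Do the following $r$ times: among the unselected items, select a subset whose vectors $w_i$ form a basis of their span.

Suppose that $i$ passes and is not selected. Choose functionals $g_j$ that vanish on $L_j$ but not on $y_i^j$. Then $g_1\otimes\dots\otimes g_t$ is nonzero on $w_i$, so it is nonzero on a member of each of the $r$ bases. These $r$ items also pass, a contradiction.
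\end{proof}

\section{A kernel for \plc}\label{sec:plc}

\subsection{Lifts and cleaning sets}

The \emph{cover} $\hG$ of a labelled graph $G$ has vertex set $V(G)\times\Sigma$. For each edge $e=uv$ and each $a\in\Sigma$, it has an edge joining $(u,a)$ and $(v,\pi_{e,u}(a))$. We call $(v,a)$ a \emph{lift} of $v$ and write $p(v,a)=v$. The lift is \emph{forbidden} if $a\notin L(v)$.

\begin{definition}
A \emph{configuration} is a pair $(Z,X)$ where $Z\subseteq U$, $|Z|\le k$, and $X$ is a set of non-forbidden lifts such that $p$ is injective on $X$, $p(X)\cap Z=\emptyset$, and $p(N(X))\subseteq Z$. It is a \emph{solution} if $p(X)$ meets every request.
\end{definition}

Thus $X$ is a consistent labelling of some of the components of $G-Z$, and an instance is a \textsc{Yes} instance exactly when it has a solution. Note that $|N(X)|\le sk$.

\begin{definition}
A pair $\{u,w\}$ of lifts, possibly with $u=w$, is a \emph{conflict} if $u=w$ is forbidden, or if $u\in N[w']$ for some lift $w'\ne w$ with $p(w')=p(w)$. A set $F$ of lifts is \emph{cleaning} if no component of $\hG-F$ contains a conflict.
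\end{definition}

In particular, two distinct lifts of one vertex form a conflict. The set $X$ of a configuration contains no conflict. Indeed, if $u,w\in X$ and $w'\in N[u]$ with $p(w')=p(w)$, then $p(w')\notin Z$. So $w'\in X$, and therefore $w'=w$.

A cleaning set may have to be very large. The next lemma shows that it can nevertheless almost avoid an unknown configuration.

\begin{lemma}\label{lem:clean}
Let $n=|V(\hG)|$. We can sample a cleaning set $F$ in polynomial time such that every configuration $(Z,X)$ satisfies $|F\cap X|\le4sk(1+\ln n)$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
For weights $x\ge0$ on the lifts, let $\dist(u,w)$ be the least weight of a $u$--$w$ path, counting both ends. Compute $x$ of minimum total weight subject to $\dist(u,w)\ge1$ for all conflicts $\{u,w\}$. This is a linear program with a polynomial time separation oracle.

Fix a configuration $(Z,X)$, and change $x$ to $0$ on $X$ and to $1$ on $N(X)$. A path that joins a conflict cannot lie inside $X$, so it either meets $N(X)$ or avoids $N[X]$. The new weights are therefore feasible. By optimality,
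\[
x(X)\le|N(X)|\le sk .
\]

We round $x$ as in~\cite{CKR}. Choose $\rho$ uniformly from $(0,1/2]$, and choose a uniformly random order of the lifts. (Only polynomially many ranges of $\rho$ need to be distinguished.) Say that $c$ \emph{touches} $v$ if $\dist(c,v)-x_v<\rho$. Every lift touches itself, so we may let $c(v)$ be the first lift that touches $v$. Put $v$ into $F$ if $\dist(c(v),v)\ge\rho$.

If $u,v\notin F$ are adjacent, then $c(u)$ touches $v$ and $c(v)$ touches $u$, so $c(u)=c(v)$. Hence each component of $\hG-F$ lies at distance less than $1/2$ from one lift, and it contains no conflict.

Now fix $v$ and sort the lifts by their distance to $v$. For the $j$th of them to put $v$ into $F$, the radius $\rho$ must fall in an interval of length $x_v$. That lift must also be first, in the random order, among the $j$ closest ones. Thus $\Pr[v\in F]\le2x_v(1+\ln n)$. Sum this over $X$ and apply Markov's inequality.
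\end{proof}

\subsection{An exchange lemma}

\begin{lemma}\label{lem:exchange}
Given a cleaning set $F$ and an integer $q$, we can compute in randomized polynomial time a vector $y_u$ of dimension $\Oh(sk(q+sk))$ for each lift $u$, with the following property. For every configuration $(Z,X)$ with $|F\cap X|\le q$ there is a subspace $L$ such that
\begin{enumerate}
\item $y_u\in L$ for all $u\in X$, and
\item if $u\notin X$ and $y_u\in L$, then there is a configuration $(Z',X')$ with
\[
p(X)\cup Z\subseteq p(X')\cup Z'\qquad\text{and}\qquad (X'\setminus X)\cap F=\emptyset,
\]
for which either $|Z'|<|Z|$ or $u\in X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=sk$. We build a digraph with vertices $u^-$ and $u^+$ for each lift $u$. For each edge $uw$ of $\hG$, add $\kappa+1$ copies of each of the arcs $(u^+,w^-)$ and $(w^+,u^-)$. For each $u\notin F$, add one arc $(u^-,u^+)$ if $p(u)\in U$, and $\kappa+1$ such arcs otherwise. Apply Lemma~\ref{lem:test} with the terminals $\{u^-,u^+:u\in F\}$ and the bound $2q+\kappa$. Let $y_u$ be the vector of $u^+$.

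Given $(Z,X)$, consider the set $Y=\{u^-:u\in N[X]\}\cup\{u^+:u\in X\}$. It contains at most $2q+\kappa$ terminals, and $|\delta^+(Y)|=|N(X)\setminus F|\le\kappa$. We take $L=L_Y$. The first property is immediate.

Let $u\notin X$ and $y_u\in L$. Lemma~\ref{lem:test} gives a set $Y'\supseteq Y\cup\{u^+\}$ that has the same terminals as $Y$ and at most as many leaving arcs. Put
\[
W=\{w\notin X:w^+\in Y'\},\qquad B=N(W)\setminus N[X].
\]
Then $u\in W$ and $W\cap F=\emptyset$. No bundle of $\kappa+1$ parallel arcs leaves $Y'$, so each $w\in N(X\cup W)$ has $w^-\in Y'$ and $w^+\notin Y'$. It follows that $B\cap F=\emptyset$, that $p(B)\subseteq U$, and that
\[
|B|+|N(X)\setminus(F\cup W)|\le|\delta^+(Y')|\le|N(X)\setminus F| .
\]
In other words, $|B|\le|N(X)\cap W|$.

For a component $K$ of $\hG-F$, write $W_K=W\cap K$ and $B_K=B\cap K$. Since $W$ and $B$ avoid $F$, we have $B_K=N(W_K)\setminus N[X]$. The numbers
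\[
\Delta_K=|B_K|-|N(X)\cap W_K|
\]
have a non-positive sum. If one of them is negative, choose that component $K$. Otherwise they are all zero, and we choose the component $K$ that contains $u$. Define
\[
Z'=(Z\setminus p(W_K))\cup p(B_K),\qquad
X'=W_K\cup\{x\in X:p(x)\notin p(W_K)\cup Z'\}.
\]
The component $K$ has no conflict, so $W_K$ has no forbidden lift and $p$ is injective on $K$. This gives $|Z'|\le|Z|+\Delta_K$. It also gives $p(X')\cap Z'=\emptyset$ and shows that $p$ is injective on $X'$. All the remaining claims are clear, except that $p(N(X'))\subseteq Z'$, which we now verify.

First let $w\in W_K$, and let $v\notin W_K$ be a neighbour of $w$. Then $p(v)\notin p(W_K)$, since another lift of $p(v)$ in $W_K$ would form a conflict with $w$. If $v\in B_K$ or $v\in N(X)$, then $p(v)\in Z'$. Otherwise $v\in X$, and so $v\in X'$ or $p(v)\in Z'$.

Next let $x\in X'\cap X$, and let $v$ be a neighbour of $x$ with $p(v)\notin Z'$. If $p(v)\notin p(W_K)$, then $p(v)\notin Z$, so $v\in X$ and hence $v\in X'$. Otherwise let $w\in W_K$ be the lift of $p(v)$. The edge of $G$ that gives rise to $xv$ also gives an edge from $w$ to a lift $x'$ of $p(x)$. By the previous paragraph $x'\in X'$, so $x'=x$. As edges of $G$ act by permutations, $v=w\in X'$.
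\end{proof}

\subsection{The reduction rules}

Let $N$ be an upper bound on the size of the instance. Put $h=\lceil4\log_2N\rceil$, and let $q$ be the bound from Lemma~\ref{lem:clean}, rounded up. Every application of the rules below samples $h$ independent cleaning sets afresh. For any configuration fixed in advance, one of them meets $X$ in at most $q$ lifts with probability at least $1-N^{-4}$.

\begin{redrule}\label{rule:request}
For each sampled set $F$, compute the vectors of Lemma~\ref{lem:exchange}. Give each request the vectors of all lifts of its vertices, repeating some so that there are exactly $ds$. Apply Lemma~\ref{lem:select} with $r=1$. If some request is selected for none of the sets $F$, remove it.
\end{redrule}

\begin{lemma}\label{lem:rule1}
An application of Reduction Rule~\ref{rule:request} changes the answer with probability at most $N^{-3}$.
\end{lemma}
\begin{proof}
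Suppose that the instance has no solution, but has one after a request $J$ is removed. Fix such a solution $(Z,X)$ with $|Z|$ minimum. Then $p(X)\cap J=\emptyset$. With probability at least $1-N^{-4}$, some sampled set $F$ has $|F\cap X|\le q$. Take the subspace $L$ of Lemma~\ref{lem:exchange} in all $ds$ positions.

Every request other than $J$ has a lift in $X$, so it does not pass. Suppose that $y_u\in L$ for a lift $u$ of a vertex of $J$, and consider the configuration $(Z',X')$ given by the lemma. Vertices of requests are not deletable, so $p(X')$ still meets all requests other than $J$. By minimality we cannot have $|Z'|<|Z|$. Hence $u\in X'$, and $(Z',X')$ solves the full instance, a contradiction.

So $J$ is the only request that passes, and it is selected. A union bound over $J$ completes the proof.
\end{proof}

Once Rule~\ref{rule:request} no longer applies, the set $T$ of vertices that occur in requests has size $(k\log N)^{\Oh(ds)}$. We now treat ``unlabelled'' as one more label $*$, which belongs to every list and is fixed by every permutation. The cover gains a disjoint copy $V(G)\times\{*\}$ of $G$ that contains no conflict. So if $F$ is cleaning for the old cover, then
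\[
F^*=F\cup(T\times\{*\})
\]
is cleaning for the new one.

\begin{redrule}\label{rule:vertex}
For each sampled set $F$, apply Lemma~\ref{lem:exchange} over the alphabet $\Sigma\cup\{*\}$, with $F^*$ and the bound $q+|T|$. Give each vertex of $U$ the vectors of its $s+1$ lifts, and apply Lemma~\ref{lem:select} with $r=k$. If some vertex of $U$ is selected for none of the sets $F$, make it undeletable.
\end{redrule}

\begin{lemma}\label{lem:rule2}
An application of Reduction Rule~\ref{rule:vertex} changes the answer with probability at most $N^{-4}$.
\end{lemma}
\begin{proof}
Suppose that there is a solution, and fix one with $|Z|$ minimum. Give the label $*$ to all unlabelled vertices outside $Z$. This yields a configuration $(Z,X)$ over the larger alphabet with $p(X)=V(G)\setminus Z$. With probability at least $1-N^{-4}$, some sampled set $F$ has $|F^*\cap X|\le q+|T|$. Take the subspace $L$ in all $s+1$ positions. Only vertices of $Z$ can pass.

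It suffices to show that a vertex $z$ which is deleted by every solution passes. Suppose that $y_u\in L$ for a lift $u$ of $z$, and consider the configuration $(Z',X')$ given by Lemma~\ref{lem:exchange}. The set $X'\setminus X$ avoids $F^*$, so no vertex of $T$ newly receives the label $*$. Discarding the label $*$ therefore turns $(Z',X')$ into a solution. It has $|Z'|<|Z|$ or $z\notin Z'$, and both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plc}]
Apply Rule~\ref{rule:request} exhaustively, and then Rule~\ref{rule:vertex}. Afterwards $|T|+|U|\le(k\log N)^{\Oh(ds^2)}$, and the probability of an error is $\Oh(N^{-2})$.

Next we shrink the undeletable part. A component of $G-U$ is labelled either entirely or not at all, and one label determines the others. Contract each such component to one of its vertices. The new list consists of the labels that extend to a consistent labelling of the component. The permutations on the edges to $U$ are composed with those along a spanning tree. Update the requests and $T$ accordingly, and discard parallel edges that carry the same permutation.

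Consider an undeletable vertex $w\notin T$. The vertex $w$ requires that either none of its undeleted neighbours is labelled, or all of them are labelled and send the same label of $L(w)$ along every edge. This is a conjunction of conditions on at most two edges each. So we may replace $w$ by one copy for each set of one or two edges at $w$. After identical copies are discarded, at most $2^s(s!\,|U|+1)^2$ of them remain in total. The instance now has size at most $(k\log N)^c$, where $c=\Oh(ds^2)$.

Repeat the whole procedure as long as it at least halves the size and the size exceeds a large constant. The error probabilities sum to less than $1/3$. At the end, the size $N$ is constant or satisfies $N<2(k\log N)^c$, and so $N=k^{\Oh(c)}$.
\end{proof}

\section{Covering minimum 3-labellings}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. Remove all loops from $G$, and then add $k$ loops at each terminal. Loops are never violated. Every set $M$ of arcs considered below contains these loops.

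\begin{observation}\label{obs:expand}
Let $\lambda$ be a $3$-labelling, let $X=\lambda^{-1}(2)$, and let $X'\supseteq X$. Giving the label $2$ to all of $X'$ increases the cost by at most $|\delta^+(X')|-|\delta^+(X)|$. The same holds with $0$ and $\delta^-$ in place of $2$ and $\delta^+$.
\end{observation}
\begin{proof}
If a violated arc of the new labelling does not leave $X'$, then it goes from label $1$ to label $0$. It was violated before, and it is not in $\delta^+(X)$. The second statement is symmetric.
\end{proof}

\subsection{Marking the ends of shortest linkages}

\begin{definition}
A vertex set $X$ is \emph{extreme} if $|\delta^+(X)|\le k$ and every $X'\supsetneq X$ with $X'\cap T=X\cap T$ has $|\delta^+(X')|>|\delta^+(X)|$.

An \emph{$(M,X)$-trail} is a walk with at least two arcs and no repeated arc, such that its first arc is its only arc in $M$, its inner vertices lie in $X$, and its last arc leaves $X$. We write $\mu(M,X)$ for the maximum number of arc-disjoint $(M,X)$-trails.
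\end{definition}

Put $m=(k+1)(|T|+1)$.

\begin{lemma}\label{lem:mark}
Given $M$, we can compute in randomized polynomial time a set $\mathrm{mark}(M)$ of at most $m|M|$ arcs with the following property. Let $X$ be extreme, and let $S_0\subseteq M$. If there are $h$ arc-disjoint $(M,X)$-trails with first arcs in $S_0$, then there are $h$ such trails whose last arcs all lie in $\mathrm{mark}(M)$.
\end{lemma}
\begin{proof}
Compute the vectors $y_v\in\K^m$ of Lemma~\ref{lem:test} with $F=T$, $\kappa=k$ and $q=|T|$. For an extreme set $X$, we have $y_v\in L_X$ if and only if $v\in X$.

Let $H$ be the digraph whose nodes are the arcs of $G$, with an arc from $a$ to $b$ whenever $b\notin M$ and the head of $a$ is the tail of $b$. Compute the matrix $\Phi$ of Lemma~\ref{lem:order} for $H$. For each arc $b\notin M$ of $G$, define
\[
w_b=y_{\mathrm{head}(b)}\otimes\Phi[M,b]\ \in\ \K(\tau)^{m|M|}.
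\]
We choose $\mathrm{mark}(M)$ so that its vectors form a basis of the span of all $w_b$, and so that every $w_b$ has coefficients of non-negative order in this basis.

To find such a basis, multiply all the vectors by $\det(I-\Xi)$. This factor has order $0$, and it turns the entries into polynomials of degree at most $|V(H)|$. Start from any basis, and fix a set of coordinates on which it has a nonzero determinant. If some $w_b$ has a coefficient of negative order, exchange $w_b$ for the corresponding basis vector. By Cramer's rule, the order of the determinant drops. This order is non-negative and is initially polynomially bounded, so the process takes polynomial time.

Now fix $X$, $S_0$ and $h$. Among the families of $h$ trails as in the statement, consider those of minimum total length $\Lambda$. Here we measure length in $H$. Among these, take one with as many last arcs in $\mathrm{mark}(M)$ as possible. Let $S$ be its set of first arcs and $B$ its set of last arcs.

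We use the following \emph{truncation property}. Take node-disjoint paths in $H$ from $S$ to $h$ arcs whose heads are outside $X$. The arcs of $S$ have their heads in $X$. So if we cut each path at its first arc with head outside $X$, we obtain $h$ arc-disjoint $(M,X)$-trails. Hence the paths have total length at least $\Lambda$, and if equality holds then they are $(M,X)$-trails themselves. In particular, $\ord\det\Phi[S,B]=\Lambda$.

Suppose that some $b\in B$ is not marked. Let $g$ be a functional on $\K^m$ that vanishes on $L_X$ but not on $y_{\mathrm{head}(b)}$. For $z\in\K(\tau)^M$, let $f(z)$ be the determinant of $\Phi[S,B]$ with column $b$ replaced by the restriction of $z$ to $S$. The functional $g\otimes f$ takes a value of order $\Lambda$ on $w_b$. By our choice of basis, it takes a value of order at most $\Lambda$ on $w_c$ for some $c\in\mathrm{mark}(M)$.

Then $g(y_{\mathrm{head}(c)})\ne0$, so the head of $c$ lies outside $X$. This value belongs to $\K$ and has order $0$, so $f(\Phi[M,c])$ has order at most $\Lambda$. Hence $c\notin B$, and $S$ is linked to $(B\setminus\{b\})\cup\{c\}$ by disjoint paths of total length at most $\Lambda$. By the truncation property, these paths form a family of trails of minimum length. It has more marked last arcs than the family we chose, a contradiction.
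\end{proof}

We apply the same notions to the reverse of $G$, and denote them by $\mu^R$ and $\mathrm{mark}^R$. Read in $G$, a \emph{reverse $(M,Y)$-trail} begins with an arc entering $Y$ and has its inner vertices in $Y$, and its last arc is its only arc in $M$.

\subsection{The progress of one round}

Fix a map $T\to\{0,1,2\}$ that has an extension of cost at most $k$. Among its extensions of minimum cost, choose $\lambda$ with the fewest vertices labelled $1$ and, subject to this, the most vertices labelled $2$. Put $X=\lambda^{-1}(2)$ and $Y=\lambda^{-1}(0)$. The set of violated arcs is $Z=\delta^+(X)\cup\delta^-(Y)$.

By Observation~\ref{obs:expand}, $X$ is extreme. The set $Y$ need not be extreme in the reverse graph. So, among the supersets of $Y$ that contain no further terminals, let $Y^+$ be an inclusion-wise maximal minimizer of $|\delta^-(\cdot)|$. Then $Y^+$ is extreme in the reverse graph. Observation~\ref{obs:expand} and the choice of $\lambda$ give
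\[
|\delta^-(Y^+)|=|\delta^-(Y)|\qquad\text{and}\qquad Y^+\setminus Y\subseteq X .
\]
By Menger's theorem, there are arc-disjoint paths $P_b$, one for each $b\in\delta^-(Y)$, such that $P_b$ begins with an arc of $\delta^-(Y^+)$, has its inner vertices in $Y^+\setminus Y$, and ends with $b$.

\begin{lemma}\label{lem:dense}
For every $M$, we have $\mu(M,X)+\mu^R(M,Y)\ge|Z\setminus M|$.
\end{lemma}
\begin{proof}
We may assume that both terms are less than $k$. By Menger's theorem, some set $C$ of $\mu(M,X)$ arcs meets all $(M,X)$-trails. Each terminal has a loop outside $C$. Let $X_0$ be the set of vertices reachable in $G[X]-C$ from $T\cap X$.

We claim that $\delta^+(X_0)\subseteq C\cup(Z\cap M)$. An arc $b\in\delta^+(X_0)\setminus C$ must leave $X$, so it lies in $Z$. Suppose that $b\notin M$. Take a path in $G[X]-C$ from a terminal to the tail of $b$, put a loop outside $C$ in front of it, and append $b$. The part of this walk that begins at its last arc in $M$ is an $(M,X)$-trail avoiding $C$, a contradiction.

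Symmetrically, there are a set $C'$ of $\mu^R(M,Y)$ arcs and a set $Y_0$ with $T\cap Y\subseteq Y_0\subseteq Y$ such that $\delta^-(Y_0)\subseteq C'\cup(Z\cap M)$. Label $X_0$ by $2$, $Y_0$ by $0$, and all other vertices by $1$. This labelling agrees with $\lambda$ on $T$, and its cost is at most $|C|+|C'|+|Z\cap M|$. By optimality, its cost is at least $|Z|$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $M_1=M\cup\mathrm{mark}^R(M)$ and $M_2=M_1\cup\mathrm{mark}(M_1)$. Then $|Z\setminus M_2|\le\frac23|Z\setminus M|$.
\end{lemma}
\begin{proof}
Put $Q=Z\setminus M$, $\mu=\mu(M,X)$ and $\nu=|Q\cap M_1|+\mu(M_1,X)$. Every $(M_1,X)$-trail ends with an arc of $Q\setminus M_1$. As $X$ is extreme, Lemma~\ref{lem:mark} gives $|Q\cap M_2|\ge\nu$. We bound $\nu$ from below in two ways.

First take $\mu$ arc-disjoint $(M,X)$-trails. Each one either ends with an arc of $Q\cap M_1$, or has an $(M_1,X)$-trail as a final segment. So $\nu\ge\mu$.

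Second, by Lemma~\ref{lem:dense} there are at least $|Q|-\mu$ arc-disjoint reverse $(M,Y)$-trails. Each begins with an arc $b\in Q\cap\delta^-(Y)$. If $P_b$ contains an arc of $M$, then a final segment of $P_b$ is an $(M,X)$-trail, because $Y^+\setminus Y\subseteq X$. This happens for at most $\mu$ arcs $b$. Extend each of the other trails backwards along $P_b$. We obtain $h\ge|Q|-2\mu$ arc-disjoint reverse $(M,Y^+)$-trails whose last arcs have their tails in $Y$.

Apply Lemma~\ref{lem:mark} to the reverse graph and the set $Y^+$, where $S_0$ consists of the arcs of $M$ with tail in $Y$. It gives $h$ such trails whose first arcs lie in $M_1$. On each of them, let $b$ be the first arc with head in $Y$. Then $b$ enters $Y$ and is not the last arc, so $b\in Q$. Either $b\in M_1$, or the segment from the last arc of $M_1$ before $b$ up to $b$ is an $(M_1,X)$-trail. Hence $\nu\ge h$.

We conclude that $\nu\ge\max\{\mu,\,|Q|-2\mu\}\ge|Q|/3$.
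\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Start with the set $M$ of the $k|T|$ loops, and replace $M$ by $M_2$ a total of $\lfloor\log_{3/2}k\rfloor+1$ times. The computation does not depend on the labels of $T$. By Lemma~\ref{lem:round}, we end with $Z\subseteq M$ for every choice of these labels. Each round multiplies $|M|$ by at most $(m+1)^2$, so $|M|=(k|T|)^{\Oh(\log k)}$. Each round takes polynomial time, since $|M|$ never exceeds the number of arcs. Finally, discard the loops.
\end{proof}

\section{Applications}\label{sec:apps}

We use a standard fact~\cite{BTY}. Suppose that an \textsf{NP}-hard problem reduces in polynomial time, with the same parameter, to a problem in \textsf{NP} that has a polynomial kernel. Then it has a polynomial kernel itself. An \emph{undeletable} arc stands for $k+1$ parallel arcs.

\subsection{Unique Label Cover and linear equations}

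\begin{proof}[Proof of Theorem~\ref{thm:ulc}]
The problems are trivial for one label and \textsf{NP}-hard otherwise. So it suffices to reduce them to \plc{} with $d=1$.

For the edge version, subdivide each edge by a deletable vertex with list $\Sigma$. One of the two new edges keeps the permutation, and the other carries the identity. Make each original vertex undeletable, and let it form a request by itself.

For the node version, make all vertices deletable. Attach to each vertex $v$ an undeletable vertex $v'$ with list $\Sigma$ by an identity edge, and add the request $\{v'\}$. This request is met exactly when $v$ is deleted or labelled.

For \textsc{Min-2-Lin}$(\mathbb F)$, take $\Sigma=\mathbb F$ and proceed as in the edge version. An equation $ax+by=c$ with $ab\ne0$ defines a permutation. An equation in one variable becomes a pendant deletable vertex whose list is its solution set.
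\end{proof}

The definition in~\cite{CCHPP} also allows partial permutations. This variant is covered as well. Add $s$ dummy labels that occur in no list, and complete each partial permutation by matching its unmatched labels with dummy labels.

\subsection{Skew Multicut}

\begin{lemma}\label{lem:torso}
Given a digraph $G$, a nonempty set $T\subseteq V(G)$ and $k$, we can compute in randomized polynomial time a digraph $G'$ of size $(k|T|)^{\Oh(\log k)}$ with $T\subseteq V(G')$ such that the following holds. For every $j\le k$, a map $T\to\{0,1,2\}$ has an extension of cost at most $j$ in $G$ if and only if it has one in $G'$.
\end{lemma}
\begin{proof}
Compute $M$ by Theorem~\ref{thm:cover}. The vertices of $G'$ are the terminals and the ends of arcs of $M$. Its arcs are those of $M$, together with an undeletable arc $(u,v)$ whenever $G-M$ has a $u$--$v$ path.

A labelling of $G$ that violates only arcs of $M$ restricts to a labelling of $G'$ of the same cost. Conversely, take a labelling of $G'$ of cost at most $k$. Give each vertex of $G$ the largest label of a vertex of $G'$ that reaches it in $G-M$, or $0$ if there is no such vertex. This extends the labelling and violates no arc outside $M$.
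\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
An instance has a solution exactly when some $3$-labelling of cost at most $k$ satisfies
\[
\lambda(s_2)=2,\qquad\lambda(s_1)\ge1,\qquad\lambda(t_2)\le1,\qquad\lambda(t_1)=0 .
\]
Indeed, the violated arcs of such a labelling form a solution. Conversely, delete a solution, and label each vertex by the largest $i$ for which $s_i$ reaches it, or by $0$ if there is none. Now apply Lemma~\ref{lem:torso} to the four terminals.
\end{proof}

\subsection{Skew-symmetric multicuts}

\begin{proof}[Proof of Theorem~\ref{thm:ssm}]
We use the formulation of Lemma~\ref{lem:three} and discard all loops.

\myparagraph{Symmetric graphs.}
Match each pair $\{(u,v),(\sigma(v),\sigma(u))\}$ of arcs with a pair consisting of the reverse arcs. A skew labelling $\beta$ violates exactly one of these two pairs if $\beta(u)\ne\beta(v)$, and neither of them otherwise.

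Fix a half $V_1$. Build a labelled graph over $\Sigma=\{0,2\}$, with full lists, in which $V_1$ is the set of undeletable vertices. For each two matched pairs, add a path of length two through a new deletable vertex. It joins the representatives of $u$ and $v$ in $V_1$, and its permutations express $\beta(u)=\beta(v)$. Replace the vertices of each request by their representatives. If we read the label $1$ as ``unlabelled'', this is an equivalent instance of \plc{} with $s=2$. The symmetric case contains \textsc{Edge Bipartization} and so is \textsf{NP}-hard. Theorem~\ref{thm:plc} therefore gives a polynomial kernel.

\myparagraph{Graphs with $\ell$ crossing pairs.}
Let $G$ consist of $D[V_1]$ and a new vertex $r$, whose label is required to be $1$. For $v\in V_1$, represent each pair of arcs $(v,\sigma(v))$ by an arc $(v,r)$, and each pair of arcs $(\sigma(v),v)$ by an arc $(r,v)$. Again replace the vertices of requests by their representatives. Let $T_0$ consist of $r$ and the representatives of the ends of crossing pairs.

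Skew labellings of $D$ correspond to $3$-labellings of $G$ with $\lambda(r)=1$. The number of violated pairs is the cost in $G$ plus a term that depends only on the labels of $T_0$.

We first reduce the requests. Apply Lemma~\ref{lem:test} to $G$ and to its reverse, with $F=T_0$, $\kappa=k$ and $q=|T_0|$. Give each request both vectors of each of its vertices, and apply Lemma~\ref{lem:select} with the bound $1$ on the number of passing items. If some request is not selected, remove it and repeat.

To see that this is correct, suppose that removing a request $J$ turns a \textsc{No} instance into a \textsc{Yes} instance with solution $\lambda$. Then $\lambda$ equals $1$ on $J$. Use the subspaces of $\lambda^{-1}(2)$ in $G$ and of $\lambda^{-1}(0)$ in the reverse of $G$. Every other request contains a vertex labelled $0$ or $2$, so it does not pass.

Suppose that $J$ does not pass either. By Lemma~\ref{lem:test} and Observation~\ref{obs:expand}, we can then extend the label $0$ or $2$ to a vertex of $J$. This neither increases the cost, nor changes a label on $T_0$, nor creates a new label $1$. It solves the full instance, a contradiction. Hence $J$ is selected.

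At the end, $(k+\ell)^{\Oh(d)}$ requests remain. Let $T$ consist of $T_0$ and the vertices of these requests, and apply Lemma~\ref{lem:torso}. Convert $G'$ back into a skew-symmetric graph, and restore the crossing pairs. The result is an equivalent instance of size $(k+\ell)^{\Oh(d\log k)}$.
\end{proof}

In both parts of Theorem~\ref{thm:ssm}, the exponent has to grow with $d$. Represent each element $v$ of a $d$-\textsc{Hitting Set} instance by one pair of arcs $(v,\sigma(v))$ and one pair of arcs $(\sigma(v),v)$, and let the sets be the requests. The resulting graph is symmetric and has no crossing pairs, so the lower bound of Dell and van Melkebeek~\cite{DvM} applies.

\section{Conclusions}

We gave a polynomial kernel for \ulc{} over every fixed alphabet, and a quasi-polynomial kernel for \textsc{Skew Multicut} with two terminal pairs. From these we obtained kernels for two classes of instances of \ssm.

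The general case remains open. When there are many crossing pairs, extending the label $0$ as in Observation~\ref{obs:expand} may violate some of them. We then lose the inclusion $Y^+\setminus Y\subseteq X$, on which Lemma~\ref{lem:round} depends.

Two quantitative questions also remain. Can the set $M$ in Theorem~\ref{thm:cover} be chosen of polynomial size? Does \ulc{} have a kernel that is polynomial in $k+|\Sigma|$?

\end{document}
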